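\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\tl}{\widetilde{\lambda}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Thin quadrics with multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

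\begin{abstract}
By a theorem of Knus and Tignol, an embedding of an \'etale algebra with
involution into a central simple algebra with quadratic pair induces an
embedding of Clifford algebras. We construct the homomorphism of Clifford
algebras over any commutative ring, without separability hypothesis, and
show that for Frobenius algebras it is an embedding exactly in the
curvilinear case. In that case the quadratic form may even be singular.
After passing to a quotient of the Clifford algebra, the embedding theorem
holds for all Frobenius algebras of rank $2n\leq10$. No definition of the
Clifford algebra makes it true for all Frobenius algebras of a given rank
$2n\geq12$, or for all complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

In the thin geometry of Tits, a quadric of dimension $2n-2$ consists of
$2n$ points grouped in pairs, and its maximal linear subspaces are the
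$2^n$ ways of choosing a point in each pair. Over a field, twisted forms
of these two sets are described by an \'etale algebra with involution $L$
and by its Clifford algebra $C(L)$. Knus and Tignol
\cite[Theorem~4.8]{KT} prove that an embedding $\varepsilon$ of $L$ into a
central simple algebra of degree $2n$ with quadratic pair $(A,\sigma,f)$
induces an embedding
\[
C(\varepsilon)\colon C(L)\to C(A,\sigma,f)
\]
which respects the canonical linear maps, the involutions and the
discriminants.

The points of a thin quadric may collide when it moves in a family or is
reduced modulo a prime, and then $L$ is no longer \'etale. It is natural
to let $L$ be any Frobenius algebra, since an algebra whose regular
representation carries a compatible nonsingular form is Frobenius.

Our first purpose is to extend the theorem to this situation. We define
$C(L)$ as a norm in the sense of Ferrand, and construct $C(\varepsilon)$,
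with its three compatibilities, for finite locally free algebras with
involution over any commutative ring (Theorem~\ref{thm:hom}). For $L$
Frobenius we prove that \emph{$C(\varepsilon)$ is an embedding if and only
if $L$ is curvilinear}, i.e., locally generated by one element
(Theorem~\ref{thm:curv}). In the curvilinear case the involution may
moreover have fixed points, and the quadratic form may be singular
(Theorem~\ref{thm:sing}). This covers the rings of integers of all
quadratic extensions of number fields.

Our second purpose is to decide whether some other algebra of rank $2^n$
can take the place of $C(L)$ for all Frobenius algebras. We show that
\emph{this is possible if and only if $n\leq5$}, in every characteristic.
Restricting to complete intersections does not help: the statement fails
in three variables, although it holds in two variables in characteristic
zero (Theorems~\ref{thm:image}, \ref{thm:six} and \ref{thm:ci}). We do not
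settle the case of two variables in positive characteristic.

Section~\ref{sec:alg} contains the definitions, Section~\ref{sec:emb} the
embedding theorems, and Section~\ref{sec:spec} the study of substitutes
for $C(L)$.

The closest earlier results are the theorem of \cite{KT} and its version
for maximal tori in groups of type $D_n$ in \cite[Theorem~4.21]{Fiori};
both concern \'etale algebras over fields. We rely on Ferrand's norm
functor \cite{Ferrand}, developed over schemes in \cite{GNR}, and on the
theory of quadratic pairs over rings \cite{CF}. The module structure on
exterior powers used in the curvilinear case is due to Gatto and to
Laksov and Thorup \cite{Gatto,LT}, and the case of two variables is
deduced from Haiman's $n!$ theorem \cite{Haiman}. Higher-dimensional
analogues of Haiman's results were recently disproved by Ercan
\cite{Ercan}, who shows that the relevant sheaf of rank $n!$ is not
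locally free from six points on. Our counterexamples are of a related
nature. They concern subalgebras of rank $2^n$ attached to Frobenius
algebras, and their proofs do not use \cite{Ercan}.

\section{Finite algebras with involution}
\label{sec:alg}

Throughout, $R$ is a commutative ring and $n\geq1$. A statement holds
\emph{locally} if it holds on the members of an fppf covering of
$\Spec R$. \emph{Fibres} are scalar extensions to algebraically closed
fields. Recall that a map between finitely generated projective modules
is injective on all fibres if and only if it is an isomorphism onto a
direct summand.

\subsection{Embeddings of algebras with involution}
An \emph{algebra of rank $n$} is a commutative $R$-algebra $B$ which is
projective of rank $n$ as a module. We write $N$ or $N_B$ for its norm.
The algebra is \emph{Frobenius} if $B^*=\Hom_R(B,R)$ is an invertible
$B$-module; equivalently, every local factor of every fibre has a simple
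socle. It is \emph{curvilinear} if its fibres are products of algebras
$F[X]/(X^m)$. Equivalently, $B$ is locally generated by one element, or
the module of differentials of every fibre is cyclic. \'Etale algebras
are curvilinear, and curvilinear algebras are Frobenius.

\begin{lem}
\label{lem:faithful}
Let $E$ be a commutative Frobenius algebra over a field. Every faithful
$E$-module of dimension $\dim E$ is free of rank one.
\end{lem}

\begin{proof}
For each local factor of $E$, choose in the corresponding summand of the
module a vector which is not killed by the socle. The sum of these
vectors has zero annihilator.
\end{proof}

An \emph{algebra with involution of rank $2n$} is a quadratic \'etale
algebra $L$ over an algebra $L_0$ of rank $n$, with its canonical
involution $\sigma_L\colon z\mapsto\bar z$. We do not assume that $L_0$ is
\'etale over $R$. Locally $L=L_0\times L_0$ with the exchange involution,
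so $L$ is Frobenius or curvilinear if and only if $L_0$ is.

Let $(A,\sigma,f)$ be an Azumaya $R$-algebra of degree $2n$ with quadratic
pair, see \cite{CF} and \cite[\S\S5, 8]{KMRT}. Locally $A=\End V$ for a
nonsingular quadratic module $(V,q)$ with polar form $b_q$. Identifying
$v\otimes w$ with the map $u\mapsto b_q(w,u)v$, we then have
\[
\sigma(v\otimes w)=w\otimes v,\qquad f(v\otimes v)=q(v),\qquad
C(A,\sigma,f)=C_0(V,q).
\]
The canonical map $c_A\colon A\to C(A,\sigma,f)$ sends $v\otimes w$ to
$vw$, and the canonical involution $\us$ is the restriction of the
involution of $C(V,q)$ which is the identity on~$V$.

An \emph{embedding}
$\varepsilon\colon(L,\sigma_L)\hookrightarrow(A,\sigma,f)$ is an
$R$-algebra homomorphism which is injective on fibres and satisfies,
after every scalar extension:
\begin{enumerate}
\item[(a)] $\varepsilon\circ\sigma_L=\sigma\circ\varepsilon$;
\item[(b)] $f(s)=\Trd_A(\varepsilon(\ell)s)$ whenever $\sigma(s)=s$ and
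$\ell+\bar\ell=1$;
\item[(c)] $\Nrd_A\circ\,\varepsilon=N_L$.
\end{enumerate}
Conditions (a) and (b) are those of \cite{KT}. We shall see that (c) is
superfluous when $L$ is Frobenius.

\begin{example}
\label{ex:hyp}
Let $B$ be an algebra of rank $n$, and let $M$ be a $B$-module which is
projective of rank $n$ over $R$ and faithful on fibres. Give
$V=M\oplus M^*$ the form $q(m+\varphi)=\varphi(m)$, and let
$(x,y)\in B\times B$ act by $x$ on $M$ and by the transpose of $y$ on
$M^*$. The resulting map $\varepsilon_M\colon B\times B\to\End V$
satisfies (a). It satisfies (b) because
$b_q(v,\varepsilon_M(x,1-x)v)=q(v)$. It satisfies (c) if and only if
$\det(x|M)=N(x)$ identically. In particular $\varepsilon_B$ is an
embedding.
\end{example}

\begin{prop}
\label{prop:local}
Every homomorphism $\varepsilon\colon L\to A$ which is injective on
fibres and satisfies \textup{(a)} and \textup{(b)} is locally of the form
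$\varepsilon_M$, with $B=L_0$. If $L$ is Frobenius, it is locally of the
form $\varepsilon_B$.
\end{prop}

\begin{proof}
We may assume $L=B\times B$ and $A=\End V$. Let $e=(1,0)$. By (b),
\[
q(v)=b_q(v,\varepsilon(e)v)=b_q(v,\varepsilon(\bar e)v),
\]
so $q$ vanishes on the complementary summands $M=\varepsilon(e)V$ and
$M'=\varepsilon(\bar e)V$. Hence $b_q$ identifies $M'$ with $M^*$, and
$\varepsilon=\varepsilon_M$ by (a). If $B$ is Frobenius, then locally
$M\simeq B$ by Lemma~\ref{lem:faithful} and Nakayama's lemma.
\end{proof}

\subsection{Clifford algebras and discriminants}
For a projective module $M$, let $\TS^kM=(M^{\otimes k})^{\Sym_k}$. This
module commutes with scalar extension, and $x\mapsto x^{\otimes k}$ is
the universal homogeneous polynomial law of degree $k$ on $M$. For an
algebra, multiplicative laws correspond in this way to algebra
homomorphisms, see \cite[\S2]{Ferrand}. Thus the norm of $L_0$ gives a
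homomorphism $\TS^nL_0\to R$. We define the \emph{Clifford algebra} of
$L$ as Ferrand's norm
\[
C(L)=\TS^nL\otimes_{\TS^nL_0}R,\qquad\text{and we put}\quad
\nu(z)=z^{\otimes n}\otimes1.
\]
It commutes with scalar extension. Composition with $\nu$ identifies the
algebra homomorphisms defined on $C(L)$ with the multiplicative
polynomial laws on $L$ that restrict to the norm on $L_0$. Identities
between polynomial laws may be checked on units, as one sees by replacing
$z$ with $t+z$ and inverting the monic polynomial $N_L(t+z)$.

Define $c_L(z)$ as the coefficient of $t$ in $\nu(1+tz)$, and the
involution $\us_L$ of $C(L)$ by $\us_L(\nu(z))=\nu(\bar z)$.

If $L=B\times B$, then $\TS^nL=\prod_k\TS^kB\otimes\TS^{n-k}B$, whence
\[
C(L)=C^0(B)\times\cdots\times C^n(B).
\]
The corresponding idempotents $p_k$ are given by
$\nu(t,1)=\sum t^kp_k$. Let $\Delta(L)$ be the span of
$\sum_{k\text{ even}}p_k$ and $\sum_{k\text{ odd}}p_k$. This subalgebra
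does not depend on the splitting of $L$. Indeed, any other splitting is
obtained from a decomposition $B=B_1\times B_2$ by exchanging the two
copies of $B_2$, and we may assume that $B_2$ has constant rank $n_2$.
Writing $\nu((t,s),1)=\sum t^is^jp_{ij}$, we see that the idempotent
$p_{ij}$ has index $i+j$ for the first splitting and $i+n_2-j$ for the
second. Hence $\Delta(L)\subset C(L)$ is defined for every $L$, by
descent.

When $L$ is \'etale over a field, $\TS^nL_0\to R$ is the projection on
the factor corresponding to the complement of the fat diagonal.
Therefore $C(L)$, $c_L$, $\us_L$ and $\Delta(L)$ are then the objects
considered in \cite[\S4]{KT}.

\section{Embeddings of Clifford algebras}
\label{sec:emb}

\subsection{The Clifford homomorphism}
Let $\varepsilon\colon(L,\sigma_L)\hookrightarrow(A,\sigma,f)$ be an
embedding of an arbitrary algebra with involution of rank $2n$.

\begin{thm}
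\label{thm:hom}
There is a canonical $R$-algebra homomorphism
\[
C(\varepsilon)\colon C(L)\to C(A,\sigma,f),
\]
compatible with scalar extension, such that
\[
C(\varepsilon)\circ c_L=c_A\circ\varepsilon\qquad\text{and}\qquad
C(\varepsilon)\circ\us_L=\us\circ C(\varepsilon).
\]
It maps $\Delta(L)$ isomorphically onto the centre of $C(A,\sigma,f)$. If
$L$ is \'etale over a field, it is the embedding of
\cite[Theorem~4.8]{KT}.
\end{thm}

\begin{proof}
Suppose first that $\varepsilon=\varepsilon_M$, where $M$ has an
$R$-basis $m_1,\dots,m_n$. Letting $M$ act by exterior multiplication and
$M^*$ by contraction, we have
\[
C(V,q)=\End(\ext M),\qquad
C_0(V,q)=\End(\ext^{\mathrm{even}}M)\times\End(\ext^{\mathrm{odd}}M).
\]
Let $\phi(x,y)\in C_0(V,q)$ act on $\ext^kM$ as
$\ext^kx\circ(\ext^{n-k}y)^t$, the transpose being taken for the pairing
$\ext^kM\times\ext^{n-k}M\to\ext^nM$. This is a polynomial law, and by
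condition (c)
\[
\phi(x,y)=N(y)\,\ext(xy^{-1})\qquad\text{if $y$ is a unit.}
\]
Hence $\phi$ is multiplicative and $\phi(x,x)=N(x)$. We define
$C(\varepsilon)$ by $C(\varepsilon)\circ\nu=\phi$.

To descend this map, we characterize $g=\phi(z)$ for a unit $z=(x,y)$.
Conjugation by $\ext(xy^{-1})$ induces $xy^{-1}$ on $M$ and its inverse
transpose on $M^*$, so
\begin{equation}
\label{eq:conj}
gvg^{-1}=\varepsilon(z\bar z^{-1})v\qquad\text{for $v\in V$.}
\end{equation}
Next, let $e\in L$ be any idempotent with $e+\bar e=1$, and let
$u_1,\dots,u_n$ be a local basis of $U=\varepsilon(e)V$. We claim that
\begin{equation}
\label{eq:norm}
g\,u_1\cdots u_n=\det(\varepsilon(z)|U)\,u_1\cdots u_n.
\end{equation}
Indeed, $U=M_1\oplus M_2^*$ for a decomposition of $B$-modules
$M=M_1\oplus M_2$. The image of the operator $u_1\cdots u_n$ is the top
exterior power of $M_1$, on which $g$ acts by
\[
N(y)\det(xy^{-1}|M_1)=\det(x|M_1)\det(y|M_2)=\det(\varepsilon(z)|U).
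\]
Since $C(V,q)$ is central, \eqref{eq:conj} determines $g$ up to a scalar,
and \eqref{eq:norm} for any one $e$ determines the scalar. Thus $\phi$
does not depend on the splitting of $L$. Nor does it depend on $(V,q)$.
Two choices are locally related by an $A$-linear similitude, which can be
scaled to an isometry after adjoining a square root of its multiplier.
This isometry respects \eqref{eq:conj} and \eqref{eq:norm}, and induces
the identity on $C(A,\sigma,f)$. By Proposition~\ref{prop:local} and
faithfully flat descent, $C(\varepsilon)$ is therefore defined for every
embedding, and it commutes with scalar extension.

The remaining properties may be checked for $\varepsilon_M$. Let
$D(x)=\sum(xm_i)m_i^*$ be the derivation of $\ext M$ extending $x$. The
coefficient of $t$ in $\phi(1+tx,1+ty)$ is $D(x)-D(y)+\Tr(y|M)$. On the
other hand,
\[
c_A(\varepsilon(x,y))=\sum(xm_i)m_i^*+\sum m_i^*(ym_i)
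=D(x)+\Tr(y|M)-D(y).
\]
This proves the first identity. For the second, apply $\us$ to
\eqref{eq:conj}: it follows that $\mu=\us(g)g$ commutes with $V$, so
$\mu$ is a scalar. For $w=m_1\cdots m_n$ we have $gw=N(x)w$ by
\eqref{eq:norm}, hence also $w\,\us(g)=N(x)w$. Therefore
\[
N(x)^2w=gw\,\us(g)=\mu\,gwg^{-1}=\mu N(xy^{-1})w.
\]
Thus $\mu=N(xy)=\phi(\bar z)\phi(z)$, and $\us(\phi(z))=\phi(\bar z)$.

The idempotent $p_k$ is mapped to the projection on $\ext^kM$, which
gives the assertion on the centre. Finally, the embedding of \cite{KT} is
uniquely determined by the first identity.
\end{proof}

\begin{remark}
Formulas \eqref{eq:conj} and \eqref{eq:norm} characterize
$C(\varepsilon)$ in all cases. If $n!$ is invertible, the identity
$C(\varepsilon)\circ c_L=c_A\circ\varepsilon$ suffices, because Newton's
formulas express $\nu(z)$ in terms of the elements $c_L(z^j)$.
\end{remark}

\subsection{Curvilinear algebras}
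We now determine when $C(\varepsilon)$ is an embedding.

\begin{thm}
\label{thm:curv}
Let $\varepsilon\colon(L,\sigma_L)\hookrightarrow(A,\sigma,f)$ be an
embedding of a Frobenius algebra with involution of rank $2n$. The
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $L$ is curvilinear;
\item[(ii)] $C(L)$ is a Frobenius algebra of rank $2^n$, and
$C(\varepsilon)$ maps it isomorphically onto a direct summand of the
$R$-module $C(A,\sigma,f)$;
\item[(iii)] $C(\varepsilon)$ is injective on every fibre;
\item[(iv)] on every fibre, the image of $C(\varepsilon)$ lies in a
commutative Frobenius subalgebra of dimension $2^n$.
\end{enumerate}
\end{thm}

The proof requires two lemmas. For an algebra $B$ of rank $n$, let
$\lambda^k(B)$ be the image of the homomorphism
$\TS^kB\to\End(\ext^kB)$ that maps $x^{\otimes k}$ to $\ext^kx$.

\begin{lem}
\label{lem:image}
The map $\TS^kB\to C^k(B)$ is surjective. The image of $C(\varepsilon_B)$
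is $\prod_k\lambda^k(B)$, and transposition carries $\lambda^k(B)$ onto
$\lambda^{n-k}(B)$.
\end{lem}

\begin{proof}
We may assume that $B$ has a basis $(b_i)$. Let $y=\sum t_ib_i$, with
indeterminates $t_i$. In $C^k(B)[[t_1,\dots,t_n]]$ we have
\[
p_k\nu(1,1+y)=N(1+y)\,\bigl(p_k\nu(1+y,1)\bigr)^{-1}.
\]
The coefficients on the right lie in the image of $\TS^kB$, and those on
the left span the image of $\TS^{n-k}B$. This proves the first two
assertions. The last one holds because $\phi(y,x)$ is the transpose of
$\phi(x,y)$.
\end{proof}

Suppose $\tau$ generates the $B$-module $B^*$, and let $(b_i)$, $(b_i^*)$
be dual bases of $B$ for the form $\tau(xy)$. The element
$\theta=\sum b_i\otimes b_i^*$ is symmetric and does not depend on the
bases. Let $I$ be the kernel of the multiplication $B\otimes B\to B$.

\begin{lem}
\label{lem:two}
The element $\theta$ annihilates $\ext^2B$, and $\lambda^2(B)$ is a
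direct summand of rank $\binom n2$ of $\End(\ext^2B)$. If $\ext^2B$ is a
cyclic $\lambda^2(B)$-module, then $B$ is curvilinear.
\end{lem}

\begin{proof}
The map $u\wedge v\mapsto u\otimes v-v\otimes u$ is a $\TS^2B$-linear
injection of $\ext^2B$ into $B\otimes B$, and its image generates the
ideal $I$. If $\ext^2B$ is cyclic, then $I$ is principal, so the module
of differentials $I/I^2$ is cyclic. This proves the last assertion.

Under the isomorphism $B\otimes B\simeq\End_RB$ given by $\tau$, the
annihilator of $I$ corresponds to $\End_BB$, and $\theta$ to the
identity. This annihilator therefore consists of the elements
$(b\otimes1)\theta=(1\otimes b)\theta$, which are symmetric. We obtain a
sequence
\[
0\to B\to\TS^2B\to\End(\ext^2B)
\]
which is exact over $R$ and on every fibre. Hence the image of the last
map is a direct summand of rank $\binom{n+1}2-n=\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
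By Proposition~\ref{prop:local} we may assume
$\varepsilon=\varepsilon_B$. Clearly (ii) implies (iii) and (iv).

(i)$\Rightarrow$(ii). We may assume $B=R[X]/(\chi)$ with $\chi$ monic.
The algebra $C^k(B)$ is a quotient of
$R[X_1,\dots,X_n]^{\Sym_k\times\Sym_{n-k}}$. The latter is free of rank
$\binom nk$ over the ring of symmetric polynomials, and symmetric
polynomials are mapped to scalars. So the $R$-module $C^k(B)$ is
generated by $\binom nk$ elements. By the bialternant formula, the Schur
polynomials $s_\mu\in\TS^kR[X]$ satisfy
\begin{equation}
\label{eq:schur}
s_\mu\cdot(X^{k-1}\wedge\cdots\wedge X\wedge1)
=X^{\mu_1+k-1}\wedge\cdots\wedge X^{\mu_k}.
\end{equation}
Hence the action on $X^{k-1}\wedge\cdots\wedge1$ gives a surjection from
$C^k(B)$ onto $\ext^kB$. As $\ext^kB$ is free of rank $\binom nk$, this
surjection is bijective. Thus $\ext B$ is a free $C(L)$-module of rank
one. Evaluation at a generator shows that $C(\varepsilon)$ is split
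injective. The $R$-dual of $\ext B$ is isomorphic to $\ext B$ with the
action twisted by $\us_L$. It is therefore also free of rank one, and
$C(L)$ is Frobenius.

For the rest of the proof, $R=F$ is an algebraically closed field.

(iii)$\Rightarrow$(i). Suppose $B=B_1\times B_2$, where $B_1$ is local of
dimension $m$ and is not generated by one element. Its maximal ideal
$\mathfrak m$ satisfies $\dim\mathfrak m/\mathfrak m^2\geq2$, hence
$\mathfrak m^{m-1}=0$. For $x\in B$, write $x_1$, $x_2$ for the
components of $x$ and $x_0\in F$ for the residue of $x_1$. Define a
polynomial law $\psi\colon B\times B\to B_1$ by
\[
\psi(x,y)=x_0x_1\,N_{B_2}(y_2)\sum_{j=0}^{m-2}y_0^{m-2-j}(y_0-y_1)^j.
\]
When $y$ is a unit, the sum equals $y_0^{m-1}y_1^{-1}$. Therefore $\psi$
is multiplicative, and $\psi(x,x)=x_0^mN_{B_2}(x_2)=N_B(x)$. Since $\psi$
has degree $2$ in $x$, it defines a homomorphism $C^2(B)\to B_1$. On
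$\TS^2B$ this homomorphism is the restriction of
$u\otimes v\mapsto v_0u_1$. Choose the bases defining $\theta$ so that
$b_1,\dots,b_m$ and $b_1^*,\dots,b_m^*$ span $B_1$, and the other vectors
lie in $B_2$. Then $\theta$ is mapped to
$\sum_{i\leq m}(b_i^*)_0\,b_i\neq0$. So the image of $\theta$ in $C^2(B)$
is not zero, and it lies in the kernel of $C(\varepsilon)$ by
Lemma~\ref{lem:two}.

(iv)$\Rightarrow$(i). We may assume $n\geq2$. Let $E$ be a subalgebra as
in (iv). By Lemma~\ref{lem:faithful} we have $\ext B\simeq E$, hence
$\ext^2B\simeq p_2E$. The algebra $p_2E$ thus has dimension $\binom n2$
and contains $\lambda^2(B)$. By Lemma~\ref{lem:two} it equals
$\lambda^2(B)$, and $B$ is curvilinear.
\end{proof}

\begin{remark}
For $B=R[X]/(\chi)$, the algebra $C^k(B)$ is the universal factorization
algebra of $\chi$, and the isomorphism $C^k(B)\simeq\ext^kB$ is that of
\cite{LT}. Condition (ii) by itself forces $L$ to be Frobenius, since
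$C^1(B)=B$. Condition (iii) does not: for $B=F[X,Y]/(X,Y)^2$ we have
$C(L)=F\times B\times B\times F$, and $C(\varepsilon_B)$ is injective.
\end{remark}

\subsection{Singular quadratic forms}
The definition of $C(L)$ makes sense for any $L_0$-algebra $L$ of rank
$2$, even if it is ramified over $L_0$. Such algebras arise as even
Clifford algebras of binary forms.

\begin{thm}
\label{thm:sing}
Let $L_0$ be a curvilinear algebra of rank $n$, and let $\tau$ generate
$L_0^*$. Let $h\colon V\to L_0$ be an arbitrary quadratic form on a
projective $L_0$-module of rank~$2$. Put $L=C_0(V,h)$ and
$q=\tau\circ h$. There is a canonical $R$-algebra embedding
\[
C(L)\hookrightarrow C_0(V,q)
\]
onto a direct summand of rank $2^n$, compatible with scalar extension and
with the involutions. If $h$ is nonsingular it is $C(\varepsilon)$, where
$\varepsilon$ is the action of $L$ on $V$ by left multiplication.
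\end{thm}

\begin{proof}
If $h$ is nonsingular, it is locally hyperbolic, so $\varepsilon$ is
locally $\varepsilon_{L_0}$ and $C(\varepsilon)$ is defined. In general we
have locally $L_0=R[X]/(\chi)$ and $V=L_0v\oplus L_0w$. Taking the
coefficients of $\chi$, $\tau$ and $h$ as indeterminates, we see that
these data come by scalar extension from a localization of a polynomial
ring over $\mathbb Z$. Over the algebraic closure $K$ of its field of
fractions, $L_0$ is split and $h$ is nonsingular. It suffices to show,
for this universal ring $R$, that $C(\varepsilon_K)$ maps $C(L)$
isomorphically onto a direct summand of $C(V,q)$. Indeed, the universal
ring for data with two choices of $X$, $v$, $w$ is of the same kind, so
the maps obtained by specialization are independent of the choices and
descend.

Let $\alpha\colon\ext V_K\to C(V_K,q)$ be the antisymmetrization map. It
satisfies
\[
\alpha(u\wedge\omega)=u\,\alpha(\omega)-\tfrac12\alpha(\iota_u\omega),
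\]
where $\iota_u$ is contraction with $b_q(u,\cdot)$. As
$b_q(xv,yv)=2\tau(xyh(v))$, it follows that $\alpha$ maps $\ext(L_0v)$
into $C(V,q)$. The same holds for $\ext(L_0w)$. The $R$-linear map
\[
\Theta\colon\ext(L_0v)\otimes\ext(L_0w)\to C(V,q),\qquad
\xi\otimes\eta\mapsto\alpha(\xi)\,\us(\alpha(\eta)),
\]
is bijective, because it is so on the graded modules associated with the
filtrations by degree. Identify $L_0v$ with $L_0$ and, by means of
$\tau$, identify $L_0w$ with $L_0^*$. The source of $\Theta$ then becomes
$\End(\ext L_0)$.

Let $e_1,\dots,e_n$ be the primitive idempotents of $L_0\otimes K$, and
put $v_i=e_iv$ and $w_i=\tau(e_i)^{-1}e_iw$. These are dual bases. The
planes $e_iV_K$ are orthogonal, and $C(\varepsilon_K)$ is the product of
the isomorphisms $e_iL_K\to C_0(e_iV_K,q)$ that map $e_ivw$ to $v_iw_i$.
Hence, for $x=\sum x_ie_i$ and $y=\sum y_ie_i$,
\[
C(\varepsilon_K)\bigl(\nu(x\,vw+y)\bigr)=\prod_{i=1}^n(x_iv_iw_i+y_i)
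=\Theta\bigl(\phi(x,y)\bigr).
\]
The last equality follows by expanding the product, since
\[
(v_{i_1}w_{i_1})\cdots(v_{i_k}w_{i_k})
=v_{i_1}\cdots v_{i_k}w_{i_k}\cdots w_{i_1}.
\]
Now the $R$-module $C(L)$ and the law $\nu$ depend only on the
$L_0$-module $L$. So the isomorphism $(x,y)\mapsto x\,vw+y$ identifies
$C(L_0\times L_0)$ with $C(L)$ as a module, and our map with
$\Theta\circ C(\varepsilon_{L_0})$. We conclude by
Theorem~\ref{thm:curv}.
\end{proof}

\begin{cor}
Let $E/E_0$ be a quadratic extension of number fields. Let $\mathfrak a$
be a fractional ideal of $E$ and let $d\in E_0^\times$ be such that
$d\,N_{E/E_0}(\mathfrak a)$ is the inverse different of $E_0$. For
$q(z)=\Tr_{E_0/\mathbb Q}(dz\bar z)$ we have, inside $C_0(E,q)$,
\[
C(E)\cap C_0(\mathfrak a,q)=C(\mathcal O_E).
\]
\end{cor}

\begin{proof}
The $\mathbb Z$-algebra $\mathcal O_{E_0}$ is curvilinear, since its
reductions modulo primes are principal ideal rings with perfect residue
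fields. After localizing at a prime number we have
$\mathfrak a=a\mathcal O_E$. Apply the theorem with
$\tau(x)=\Tr_{E_0/\mathbb Q}(da\bar ax)$ and $h(az)=z\bar z$.
\end{proof}

\section{Specialization of Clifford algebras}
\label{sec:spec}

\subsection{The image of the Clifford homomorphism}
Let $\varepsilon$ be an embedding of a Frobenius algebra with involution
$L$ of rank $2n$. By Proposition~\ref{prop:local}, the quotient
\[
\overline C(L)=C(L)/\ker C(\varepsilon)
\]
depends only on $L$. It inherits $c_L$, $\us_L$ and $\Delta(L)$, and its
injection into $C(A,\sigma,f)$ has the three compatibilities of
Theorem~\ref{thm:hom}. The question is whether it has the right rank and
survives reduction to the fibres.

\begin{thm}
\label{thm:image}
The algebra $\overline C(L)$ is a direct summand of rank $2^n$ of
$C(A,\sigma,f)$, and hence commutes with scalar extension, in each of the
following cases:
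\begin{enumerate}
\item[(i)] $n\leq5$;
\item[(ii)] $R$ is a $\mathbb Q$-algebra, and every fibre of $L_0$ is
generated by two elements.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:image} we have to show, locally, that $\lambda^k(B)$ is
a direct summand of rank $\binom nk$, and we may assume $k\leq n/2$. This
is clear for $k\leq1$, and it is Lemma~\ref{lem:two} for $k=2$. Case (i)
follows.

In case (ii), $B$ is locally pulled back from the universal algebra on
the Hilbert scheme of $n$ points in the affine plane over $\mathbb Q$.
This scheme is smooth and geometrically irreducible by Fogarty's theorem,
see \cite[\S3.2]{Haiman}. It thus suffices to prove
$\dim\lambda^k(B)=\binom nk$ for every quotient $B$ of $\mathbb C[X,Y]$
of dimension $n$. The function $\dim\lambda^k(B)$ is lower semicontinuous
and has generic value $\binom nk$, and every ideal specializes to a
monomial ideal. So we may assume that $B$ is defined by a monomial ideal.

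Let $X^{a_j}Y^{b_j}$ be the monomials outside this ideal, and put
$\delta=\det(X_i^{a_j}Y_i^{b_j})$. Haiman's theorem \cite{Haiman} states
that the partial derivatives of all orders of $\delta$ span the regular
representation of $\Sym_n$. The canonical map
$\omega\colon B^{\otimes n}\to\ext^nB$ is a nonzero multiple of
$u\mapsto(u(\partial)\delta)(0)$. Therefore the quotient $P$ of
$B^{\otimes n}$ by the radical of the form $\omega(uv)$ is the regular
representation too. An element $u\in\TS^kB\otimes\TS^{n-k}B$ acts on
$\ext^kB$ by the operator $T_u$ such that
\[
T_u(v_1\wedge\cdots\wedge v_k)\wedge v_{k+1}\wedge\cdots\wedge v_n
=\omega\bigl(u\cdot(v_1\otimes\cdots\otimes v_n)\bigr).
\]
Hence $T_u=0$ if and only if $u$ vanishes in $P$. It follows that
$\lambda^k(B)\simeq P^{\Sym_k\times\Sym_{n-k}}$, which has dimension
$\binom nk$.
\end{proof}

\subsection{Algebras of rank twelve}
We formulate the negative results in a way that does not depend on any
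definition of the Clifford algebra outside the \'etale case. Let $R$ be a
domain with field of fractions $K$, and let $B$ be an algebra of rank $n$
such that $B_K$ is \'etale. Put
\[
\tl^k(B)=\End(\ext^kB)\cap\lambda^k(B_K).
\]
Suppose that a finite locally free algebra maps to the even Clifford
algebra of $B\oplus B^*$, injectively on fibres, and that over $K$ this
map is the Knus--Tignol embedding $C(\varepsilon_{B_K})$. Its image is a
direct summand, so it must be $\prod_k\tl^k(B)$. We call $B$
\emph{obstructed} if some $\tl^k(B)$ is not a direct summand of
$\End(\ext^kB)$. In that case no algebra can take the place of
$C(B\times B)$.

Two direct summands that agree over $K$ are equal. By
Theorem~\ref{thm:curv}, the modules $\tl^k(B)$ and $\lambda^k(B)$
therefore agree at the primes where $B$ is curvilinear. Consequently, if
$\tl^k(B)$ is a direct summand, it commutes with scalar extension to any
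domain over which $B$ is still generically \'etale.

From now on, $F$ is an algebraically closed field of arbitrary
characteristic.

\begin{thm}
\label{thm:six}
For every $n\geq6$ there is an obstructed Frobenius algebra of rank $n$
over a domain containing $F$.
\end{thm}

\begin{proof}
Suppose first that $n=6$. Let $E=F^6$, with primitive idempotents $e_i$,
and put
\[
\tau(x)=x_1-x_2+x_3-x_4+x_5-x_6,\qquad H=\ker\tau,\qquad W=H/(F\cdot1).
\]
The symmetric form $\langle u,v\rangle=\tau(uv)$ is nondegenerate on the
$4$-dimensional space $W$, and it is alternating in characteristic $2$.
Let $w_1,\dots,w_4\in H$ lift a basis of $W$. The $F[t]$-subalgebra
\[
\mathcal E=F[t]+tH[t]+t^2E[t]\subset E[t]
\]
has the basis $1,tw_1,\dots,tw_4,t^2e_1$. Its fibres are split for
$t\neq0$, and its fibre at $t=0$ is the Frobenius algebra
\[
B_0=F\oplus W\oplus Fs,\qquad uv=\langle u,v\rangle s,\quad us=s^2=0
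\quad\text{for $u,v\in W$.}
\]

Let $Z$ be the closure of the $\GL_6$-orbit of $E$ in the variety of
commutative unital algebra structures on a $6$-dimensional space. The
variety $Z$ is integral and carries a tautological $\GL_6$-equivariant
algebra. The family $\mathcal E$ defines a morphism $\mathbb A^1\to Z$
which maps $0$ to $B_0$. Let $R$ be the local ring of $Z$ at this point,
and let $B$ be the tautological algebra over $R$. It is Frobenius and
generically \'etale.

Assume that $\tl^3(B)$ is a direct summand. Its closed fibre is a
subalgebra $\Lambda\subset\End(\ext^3B_0)$ of dimension $20$. By
equivariance, $\Lambda$ is stable under the automorphisms of $B_0$, in
particular under the isometries of $W$. By the observation preceding the
theorem, $\Lambda$ is also the fibre of $\tl^3(\mathcal E)$ at $t=0$.

The module $\ext^3\mathcal E$ has a basis consisting of the elements
\[
t^2\,1\wedge w_i\wedge w_j,\qquad t^3\,w_i\wedge w_j\wedge w_l,\qquad
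t^3\,1\wedge w_i\wedge e_1,\qquad t^4\,e_1\wedge w_i\wedge w_j,
\]
where $i<j<l$. Let $p\in\lambda^3(E)$ be the coordinate projection on
$e_1\wedge e_2\wedge e_3$. Then $t^2p$ preserves $\ext^3\mathcal E$, so it
lies in $\tl^3(\mathcal E)$. With $\pi=(e_1+e_2)\wedge(e_2+e_3)$, we have
for $u,v\in H$
\begin{align*}
p(1\wedge u\wedge v)
&=-\bigl((u_1-u_2)(v_3-v_2)-(u_3-u_2)(v_1-v_2)\bigr)\,
e_1\wedge e_2\wedge e_3\\
&=-\langle\pi,u\wedge v\rangle\,e_1\wedge\pi.
\end{align*}
Hence $\Lambda$ contains the operator $T_\pi$ which maps $1\wedge\eta$ to
$\langle\pi,\eta\rangle\,s\wedge\pi$ for $\eta\in\ext^2W$, and kills the
basis vectors of the last three kinds.

The plane in $W$ spanned by $e_1+e_2$ and $e_2+e_3$ is hyperbolic. By
Witt's theorem, its orbit under the isometries of $W$ is the set of all
nondegenerate planes, which is dense in the Grassmannian. So $\Lambda$
contains $T_{\pi'}$ for every decomposable $\pi'\in\ext^2W$. These
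operators correspond linearly to the tensors $\pi'\otimes\pi'$. Their
span is dual to the space of quadratic forms on $\ext^2W$ modulo the
equation of the Klein quadric, so it has dimension $21-1=20$. This span
consists of nilpotent operators, and $\Lambda$ also contains the
identity. Thus $\dim\Lambda\geq21$, a contradiction.

For $n>6$, take $B'=B\times R^{n-6}$. The idempotent $\ext^3(1,0)$ of
$\lambda^3(B')$ exhibits $\tl^3(B)$ as a direct factor of $\tl^3(B')$, so
the latter is not a direct summand either.
\end{proof}

\subsection{Complete intersections}
The algebra $B_0$ above is not a complete intersection. The following
family consists of complete intersections, and its base is an affine
space. For $a\geq2$, let $P_1$, $P_2$, $P_3$ be the generic polynomials
of total degree less than $a$ in $X_1$, $X_2$, $X_3$. Let $R$ be the
polynomial ring over $F$ in their coefficients, and put
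\[
B=R[X_1,X_2,X_3]/(X_1^a-P_1,\;X_2^a-P_2,\;X_3^a-P_3).
\]
This is a Frobenius algebra of rank $n=a^3$. The monomials with all
exponents less than $a$ form a basis $b_1,\dots,b_n$.

\begin{thm}
\label{thm:ci}
The algebra $B$ is generically \'etale, and it is obstructed for all
sufficiently large $a$.
\end{thm}

\begin{proof}
At a given point of $\mathbb A^3$, the values and the Jacobian matrix of
the three equations depend on the coefficients through a surjective
affine map. The $3\times3$ matrices of rank at most $2$ have codimension
$1$, and those of rank at most $1$ have codimension $4$. Letting the
point vary, we see that $B$ is \'etale outside codimension $3+1-3=1$, and
curvilinear outside codimension $3+4-3=4$.

Grade $R$ and $B$ so that the $X_i$ have degree $1$ and the equations are
homogeneous. The variables of $R$ then have positive degrees. Put
\[
d=\sum_i\deg b_i=\tfrac32n(a-1).
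\]
Assume that all the $\tl^k(B)$ are direct summands. They are stable under
the action of $F^\times$ defined by the grading. So they are graded
projective modules, and have homogeneous bases. We shall compute the mean
degree of these bases and show that it is too large.

We claim that, up to a factor in $F^\times$,
\begin{equation}
\label{eq:disc}
\disc\tl^k(B)=(\disc B)^{\binom{n-2}{k-1}}.
\end{equation}
It suffices to compare the valuations at each prime of height one. After
localizing at such a prime, $B$ is curvilinear, hence generated by one
element because the residue field is infinite. Moreover
$\tl^k(B)=\lambda^k(B)$. By \eqref{eq:schur}, this algebra has the basis
$(s_\mu)$, where $\mu$ has at most $k$ parts and $\mu_1\leq n-k$. Let
$\xi_1,\dots,\xi_n$ be the conjugates of the generator, and let
$\mathcal V$ be their Vandermonde matrix. The homomorphisms from
$\lambda^k(B)$ to an algebraic closure of $K$ are indexed by the
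$k$-element subsets $S$ of $\{\xi_1,\dots,\xi_n\}$. The value of $s_\mu$
at $S$ is a $k\times k$ minor of $\mathcal V$ divided by the Vandermonde
determinant of $S$. Since
$\det\ext^k\mathcal V=(\det\mathcal V)^{\binom{n-1}{k-1}}$, and each pair
of conjugates lies in $\binom{n-2}{k-2}$ subsets, we find
\[
\det\bigl(s_\mu(S)\bigr)_{\mu,S}
=\pm(\det\mathcal V)^{\binom{n-1}{k-1}-\binom{n-2}{k-2}}
=\pm(\det\mathcal V)^{\binom{n-2}{k-1}}.
\]
Squaring gives \eqref{eq:disc}.

The degree of the discriminant of a homogeneous basis is twice the sum of
the degrees of its elements. Summing over $k$, we deduce from
\eqref{eq:disc} that the degrees $d_1,\dots,d_{2^n}$ of a homogeneous
basis of $\prod_k\tl^k(B)$ have sum $2^{n-2}d$. Their mean is thus $d/4$.

At the origin of $\Spec R$, this basis reduces to linearly independent
homogeneous elements of $\prod_k\End(\ext^k\overline B)$, where
$\overline B=F[X_1,X_2,X_3]/(X_1^a,X_2^a,X_3^a)$. Put
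$u_i=\deg b_i-\frac32(a-1)$, and $u_S=\sum_{i\in S}u_i$ for
$S\subset\{1,\dots,n\}$. The matrix units in
$\prod_k\End(\ext^k\overline B)$ have degrees $u_S-u_T$, with
$\lvert S\rvert=\lvert T\rvert$. By convexity of the exponential we get,
for $\beta>0$,
\[
2^ne^{\beta d/4}\leq\sum_je^{\beta d_j}\leq\sum_{S,T}e^{\beta(u_S-u_T)}
=\prod_{i=1}^ne^{\beta\lvert u_i\rvert}
\bigl(1+e^{-\beta\lvert u_i\rvert}\bigr)^2.
\]
Choose $\beta=8/a$, take logarithms, and use $\log(1+x)\leq x$. This
yields
\[
\log2+\frac{3(a-1)}a\leq\frac1n\sum_{i=1}^n
\Bigl(\frac{8\lvert u_i\rvert}a+2e^{-8\lvert u_i\rvert/a}\Bigr).
\]
The right side is a Riemann sum over the cube $[-\frac12,\frac12]^3$. As
$a\to\infty$ it tends to
$\int(8\lvert u\rvert+2e^{-8\lvert u\rvert})\rho(u)\,du$, where $\rho$ is
the density of the sum of the three coordinates:
\[
\rho(u)=
\begin{cases}
\frac34-u^2&\text{if $\lvert u\rvert\leq\frac12$,}\\
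\frac12(\frac32-\lvert u\rvert)^2
&\text{if $\frac12\leq\lvert u\rvert\leq\frac32$,}\\
0&\text{otherwise.}
\end{cases}
\]
We have $\int\lvert u\rvert\rho(u)\,du=\frac{13}{32}$ and
$\rho\leq\frac34$, so the limit is at most
$\frac{13}4+\frac38=3+\frac58$. The left side tends to $3+\log2$. Since
$\log2>\frac58$, the inequality fails for all large $a$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:image}(i) and \ref{thm:six} show that the Knus--Tignol
embedding extends to all Frobenius algebras with involution of rank $2n$
exactly when $n\leq5$. In characteristic zero,
Theorem~\ref{thm:image}(ii) shows that the number of variables in
Theorem~\ref{thm:ci} is the least possible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CF}
B.~Calm\`es and J.~Fasel, \emph{Groupes classiques}, arXiv:1401.1992.

\bibitem{Ercan}
E.~Ercan, \emph{Counterexamples to Haiman's conjectures in every
dimension greater than two}, arXiv:2611.41207.

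\bibitem{Ferrand}
D.~Ferrand, \emph{Un foncteur norme}, Bull. Soc. Math. France
\textbf{126} (1998), 1--49.

\bibitem{Fiori}
A.~Fiori, \emph{Rational conjugacy classes of maximal tori in groups of
type $D_n$}, arXiv:1704.01958.

\bibitem{Gatto}
L.~Gatto, \emph{Schubert calculus via Hasse--Schmidt derivations}, Asian
J. Math. \textbf{9} (2005).

\bibitem{GNR}
P.~Gille, E.~Neher and C.~Ruether, \emph{The norm functor over schemes},
arXiv:2401.15051.

\bibitem{Haiman}
M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity
conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of
Involutions}, Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem{KT}
M.-A.~Knus and J.-P.~Tignol, \emph{Thin Severi--Brauer varieties},
preprint version of December 2009.

\bibitem{LT}
D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior
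powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56}
(2007), 825--845; \emph{Schubert calculus on Grassmannians and exterior
powers}, ibid. \textbf{58} (2009).

\end{thebibliography}

\end{document}
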